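# Momentum distribution of the uniform electron gas: exact limits beyond the random-phase approximation and a parametrization without a density cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the exact constraints on the momentum distribution $n(k,r_s)$ of the unpolarized electron gas and build a parametrization that obeys them. The high-density expansion of the Fermi gap, previously known to first order, is carried through second order:
$$z_F=1-0.17704\,r_s+r_s^2\,(0.003439\ln^2r_s-0.02116\ln r_s+0.025)+\dots$$
The leading corrections to $n(0)$ and to the midpoint of the gap are also obtained. At any density in the Fermi-liquid regime, the coefficient of the logarithmic slope at the Fermi edge is shown to be the sum of a plasmon term and a lifetime term. This implies a lower bound that the Gori-Giorgi–Ziesche parametrization violates by a factor of 20 at $r_s=10$. The new parametrization is proved to exist whenever any decreasing distribution with the given input data exists. The long-range limits of the cumulant pair density are sharpened accordingly.

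## I. Introduction

The momentum distribution of jellium is an input to density-matrix functionals and to the analysis of Compton profiles. It also fixes the split of the pair density into a Fock part and a cumulant part. In the Fermi-liquid regime, $n(k)$ falls from $n_0$ at the centre to $n_-$ at the Fermi edge. There it drops by $z_F$ to $n_+$, with an infinite slope on both sides, and it then decays as $k^{-8}$.

Gori-Giorgi and Ziesche (GZ) [1] represented this shape by rescaling the Kulik function of the random-phase approximation (RPA) [2,3]. Their formula takes its high-density limit from the RPA, treats the Fermi-edge coefficient $A$ as a fitting parameter, and fails for $r_s\gtrsim12$.

Later work has mainly improved the inputs. Holzmann *et al.* [4] extrapolated quantum Monte Carlo (QMC) data to infinite size and gave a plasmon formula for $A$. Haule and Chen [5] computed $z_F$ by diagrammatic Monte Carlo. Takada [6] refined the GZ scheme with a further sum rule. Exchange corrections were studied by Lam [7] and Ziesche [8], and the RPA distribution has been derived rigorously for trial states in a mean-field scaling [9]. The energy is known to several orders in $r_s$ [10], but to our knowledge the expansion of $z_F$ has remained at the 1960 result $1-0.177\,r_s$.

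Here we obtain the complete next order of $z_F$, determine $A$ at all densities, and remove the breakdown of the parametrization. The limits are derived in many-body perturbation theory for a normal Fermi liquid, with remainders estimated by power counting. They have the same standing as the energy expansions of Ref. [10], and are not mathematical theorems about the ground state. The existence theorem for the parametrization is proved in full.

Section II states the limits, Sec. III gives the parametrization, and Sec. IV treats the cumulant expansion. Section V is a summary. The derivations of the limits are in Appendices A–D.

## II. Sum rules and limiting cases

We set $\hbar=m=k_F=1$, $\alpha=(4/9\pi)^{1/3}$, $\delta=k-1$, and
$$\lambda=\frac{\alpha r_s}{\pi}=0.165859\,r_s,\qquad v(q)=\frac{4\pi^2\lambda}{q^2},\qquad \kappa^2=4\lambda,\qquad \omega_p^2=\frac{4\lambda}{3}.$$
The symbol $\tilde O$ denotes an order of magnitude up to powers of $\ln\lambda$.

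The constraints used in Ref. [1] are $0<n<1$ and
$$3\int_0^\infty k^2n\,dk=1,\qquad 3\int_0^\infty k^4n\,dk=K,\tag{1}$$
$$n=\begin{cases}n_0+Bk^2+O(k^4),&k\to0,\\ n_\pm+A\,\delta\ln|\delta|+O(\delta),&k\to1^\pm,\\ Ck^{-8}+O(k^{-10}),&k\to\infty.\end{cases}\tag{2}$$
Here $K$ is $(\alpha r_s)^2$ times the kinetic energy in Ry, and $C=\frac89\lambda^2g(0)$, with $g(0)$ the on-top pair density.

For $\lambda\to0$ and $\delta\sim\kappa$, one has $|n-\theta(1-k)|\simeq(\lambda/2\pi)G(|\delta|/\kappa)$. The Kulik function $G$ is positive and decreasing, and is analytic in $x^{-2}$ at infinity [1,3]. Its limits are
$$G(x\to0)=G(0)+\pi\left(\tfrac\pi4+\sqrt3\right)x\ln x+O(x),\qquad G(x\to\infty)\simeq\frac{\pi(1-\ln2)}{6x^2}.\tag{3}$$
With $R(u)=1-u\arctan(1/u)$ and $s=1/(1+u^2)$, we define
$$z_1=\frac{G(0)}\pi=-\frac1\pi\int_0^\infty s\ln R\,du=1.06740 .$$

### A. High density

Appendices A–C give
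$$\boxed{\ \ln z_F=-z_1\lambda+\lambda^2\left[\frac18\ln^2\lambda-\left(\frac23-\frac{\ln2}{2}\right)\ln\lambda-c\right]+\tilde O(\lambda^{5/2})\ }\tag{4}$$
where
$$c=\frac43\ln2+\frac{\pi^2}{24}-\frac{301}{144}+\frac1\pi\int_0^\infty s\left\{\frac sR+\Big[(1-s)(1-4s)R-s-\frac{s^2}3\Big]\ln R\right\}du.\tag{5}$$
Simpson's rule in the variable $\operatorname{arccot}u$, applied by hand with eight intervals, gives $c\approx0.65$. Exponentiating Eq. (4) yields the series in the abstract.

The midpoint $\bar n=(n_++n_-)/2$ and the central value are
$$\bar n=\frac12-\frac{\lambda^{3/2}}2\int_0^\infty\sqrt R\,\frac{1-u^2}{(1+u^2)^2}\,du+\tilde O(\lambda^2)\approx\frac12-0.0106\,r_s^{3/2},\tag{6}$$
$$n_0=1-\left[\frac5{12}-2(1-\ln2)^2\right]\lambda^2+\tilde O(\lambda^{5/2})\approx1-0.006282\,r_s^2 .\tag{7}$$

The GZ formulas differ from these limits in three ways:

- They use $n_0=1-0.01146\,r_s^2$, which omits exchange.
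- They put an $r_s^{3/2}$ term into $n_+$ alone. The correct term is the same in $n_+$ and $n_-$, and cancels in $z_F$.
- They contain no logarithms in $z_F$.

At $r_s=1$, Eq. (6) gives $0.489$, against the QMC value $0.490$ [4]. The series for $z_F$ gives $0.848$, against $0.823$ at first order, $0.84(2)$ from QMC [4], and $0.8725(2)$ from Ref. [5]. Since $\kappa=0.81$ at this density, these data do not test the constant $c$.

### B. The Fermi edge at any density

Near its pole, write the Green function as $z_F/(\omega-v^*\delta+i\gamma\omega^2)$. The inverse quasiparticle lifetime is then $2\gamma(v^*\delta)^2$. Appendix D shows that, to all orders in the interaction,
$$\boxed{\ A=z_F\left[\frac{\sqrt{3\lambda}}4+\frac2\pi\,\gamma v^*\right]\ }\tag{8}$$

The first term is the expression that Ref. [4] gives for the whole coefficient. The second is the mechanism known from neutral Fermi liquids [11]. The new statement is that the two add, with no further renormalization and no third term.

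At high density, Eq. (C7) for $\gamma$ gives
$$A=\frac14\left(\sqrt3+\frac\pi4\right)\sqrt\lambda-\frac{\pi}{16}\lambda+\tilde O(\lambda^{3/2}).\tag{9}$$
The leading term reproduces Kulik's coefficient in Eq. (3), which is an independent check of Eq. (8). It also shows that the plasmon formula alone misses 31% of $A$ as $r_s\to0$.

Because $\gamma>0$, Eq. (8) implies
$$A>\tfrac14z_F\sqrt{3\lambda}.\tag{10}$$
The printed GZ formulas violate this bound:

| $r_s$ | $z_F$ (GZ) | $A$ (GZ) | lower bound (10) |
|---|---|---|---|
| 6 | 0.486 | 0.119 | 0.210 |
| 10 | 0.359 | 0.0098 | 0.200 |

The coefficient $A$ therefore cannot be spent on fitting the sum rules. It must be an input.

## III. Parametrization of $n(k,r_s)$

We take as input
$$0<n_+<n_-<n_0<1,\qquad A>0,\qquad B<0,\qquad C>0,\qquad K.$$
Let $\varphi=G/G(0)$, and define $c_1,c_2$ by $\varphi\simeq1+c_1x\ln x$ at small $x$ and $\varphi\simeq c_2/x^2$ at large $x$. For $0<\epsilon<1$ put
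$$n(k<1)=n_0-(n_0-n_-)\left[\epsilon\,\varphi(x_<)+(1-\epsilon)\,k^{4+1/\sigma^2}\right],\tag{11}$$
$$n(k>1)=n_+\left[\epsilon\,\varphi(x_>)+\frac{1-\epsilon}2\operatorname{erfc}\frac{\ln[(k^3-1)/w]+\sigma^2/2}{\sqrt2\,\sigma}\right].\tag{12}$$
The arguments of the Kulik function are
$$x_<=\frac{a_<}\epsilon\,\frac{1-k^2}{1+k^2}\sqrt{1+b\,\frac{(1-k^2)^2}{4k^2}},\qquad x_>=\frac{a_>}\epsilon\,\frac{k^2-1}2+\sqrt{\frac{\epsilon c_2n_+}C}\,(k^2-1)^2,$$
with
$$a_<=\frac A{c_1(n_0-n_-)},\qquad a_>=\frac A{c_1n_+},\qquad b=\frac{4c_2\epsilon^3(n_0-n_-)}{a_<^2|B|}.$$
As in Ref. [1], the Kulik terms carry the singular behavior. The two additional terms, with parameters $w,\sigma>0$, carry the sum rules.

**Theorem.** A nonincreasing $n(k)$ satisfying Eqs. (1) and (2) exists if and only if
$$K>K_{\min}=\frac35\left[n_0+n_+(k_b^5-1)\right],\qquad k_b^3=1+\frac{1-n_0}{n_+}.\tag{13}$$
In that case, for every sufficiently small $\epsilon$, exactly one pair $(w,\sigma)$ makes Eqs. (11) and (12) such a function.

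*Proof.* For necessity, let $n^*$ equal $n_0$ on $(0,1)$, $n_+$ on $(1,k_b)$, and $0$ beyond. It is normalized and has second moment $K_{\min}$. An admissible $n$ obeys $n\le n^*$ below $k_b$ and $n\ge n^*$ above, and $n\ne n^*$. Hence
$$K-K_{\min}=3\int k^2(k^2-k_b^2)(n-n^*)\,dk>0 .$$

For sufficiency, note that $x_<$ decreases and $x_>$ increases with $k$. So the ansatz is decreasing and lies between 0 and 1. Inserting Eq. (3) gives all three lines of Eq. (2), for any $w$ and $\sigma$. In particular, only even powers of $k$ arise from the Kulik terms at $0$ and at $\infty$.

The function $\frac12\operatorname{erfc}(\cdots)$ is the probability that a lognormal variable $V$, with mean $w$ and logarithmic variance $\sigma^2$, exceeds $k^3-1$. Its two moments in Eq. (1), taken over $k>1$, are $w$ and $\frac35[\mathbb E(1+V)^{5/3}-1]$. Normalization is therefore linear in $w$ and fixes an increasing function $w(\sigma)$.

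The Kulik terms are at most $\epsilon$, and for $k>1$ they are also at most $\mathrm{const}/(k^2-1)^4$. By dominated convergence their moments vanish as $\epsilon\to0$. For small $\epsilon$, it follows that $w(\sigma)>0$ for all $\sigma$, and that the second moment $K(\sigma)$ has $K(0^+)$ arbitrarily close to $K_{\min}$.

Raising $\sigma$ moves weight from $k<1$ to $k>1$. At fixed mean it also raises $V$ in convex order. Thus $K(\sigma)$ is continuous and strictly increasing. It is unbounded because $\mathbb EV^{5/3}=w^{5/3}e^{5\sigma^2/9}$. The equation $K(\sigma)=K$ therefore has exactly one root. ∎

The data of any decreasing distribution of the form (2) satisfy Eq. (13), so the construction has no density cutoff of its own. For example, the QMC data [4] at $r_s=10$ give $K=0.95$ and $K_{\min}=0.67$.

The construction also retains Kulik's boundary layer. Use the inputs (4)–(9), with $B$ and $C$ of order $\lambda^2$, and fix any $\epsilon<1$. Then $\kappa a_<\to1$, $\kappa a_>\to1$, and $b=O(1)$. Consider
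$$K-\tfrac35=3\int k^2(k^2-1)\,[n-\theta(1-k)]\,dk,$$
whose true value is $2(1-\ln2)\lambda^2\ln(1/\lambda)+O(\lambda^2)$ [10].

By Eq. (3), the Kulik terms supply $\epsilon^3$ times this logarithm. Their normalization defect is $\tilde O(\lambda^2)$, because $n_+-(n_0-n_-)=O(\lambda^{3/2})$. At the lower end of the range of $\sigma$ where $w>0$, the additional terms repair this defect within a distance $\tilde O(\lambda)$ of the edge, and add only $\tilde O(\lambda^3)$ to $K$. So $K(\sigma)$ starts below its target, and the root exists for all small $\lambda$.

One may thus let $\epsilon\to1$ slowly as $\lambda\to0$, which recovers $(\lambda/2\pi)G(|\delta|/\kappa)$.

## IV. 1-matrix and cumulant expansion

Let $f(x)$ be the dimensionless 1-matrix, and define the cumulant pair density by $h=1-\frac12f^2-g$. GZ expressed the tail of $h$, averaged over its oscillations, and the Fock structure factor $S_F$ through $z_F$ and $A$ [1]. Equation (8) turns their relations into
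$$\langle h(x)\rangle=-\frac{9z_F^2}{4x^4}\left[1+\frac{2\eta}x+O(x^{-2})\right],\tag{14}$$
$$S_F(q)=S_F(0)+z_F^2\left[\frac34q-\frac\eta\pi\,q^2\ln q\right]+O(q^2),\tag{15}$$
where
$$\eta=\frac{\pi A}{z_F}=\frac\pi4\sqrt{3\lambda}+2\gamma v^*>0.554\sqrt{r_s}.\tag{16}$$

The relative weight of the $x^{-5}$ term must therefore grow at least as $\sqrt{r_s}$. At $r_s=10$ it obeys $\eta>1.75$, whereas the GZ fit gives $0.09$. At high density the amplitude $z_F^2$ follows from Eq. (4) through order $r_s^2$. Conversely, Eq. (16) determines the damping parameter $\gamma v^*$ from equal-time ground-state correlations.

## V. Summary and outlook

The Fermi gap is now known through order $r_s^2$, the edge coefficient is fixed at every density by Eq. (8), and the parametrization accommodates these constraints whenever a decreasing distribution can.

We have not refitted Monte Carlo data, and we make no claim about pointwise accuracy at intermediate $k$. We also do not impose concavity, convexity, or a value of $\langle k^4\rangle$. The free parameter $\epsilon$ is available for one such further condition. A numerical implementation at metallic densities needs $\gamma v^*$ as an input. The spin-polarized gas remains to be treated.

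## Appendix A: Random-phase approximation

Write $z_F=1/(1+X)$, with $X=-\partial\Sigma/\partial(i\omega)$ at $k=1$, $\omega=0$. Let $\int_q=\int d^3q\,d\nu/(2\pi)^4$, $u=\nu/q$, $a=q/2$, and $\xi_p=(p^2-1)/2$. The screened interaction is
$$W=\frac{4\pi^2\lambda}{q^2+\kappa^2L},\qquad L=\frac1{2q}\int_{-1}^1\frac{(1-t^2)(t+a)}{(t+a)^2+u^2}\,dt=R-\frac{q^2s^2}{12}+\dots$$

In $\Sigma=-\int_qW\mathcal G_0$, integrate by parts in $\nu$ and then over angles. This gives
$$X_R=\frac\lambda\pi\int_0^\infty q\,dq\int_0^\infty du\;\Phi\,\partial_u\frac1{q^2+\kappa^2L},\tag{A1}$$
$$\Phi=\arctan\frac{1+a}u+\arctan\frac{1-a}u=\Phi_0+q^2\Phi_1+\dots,$$
with $\Phi_0=2\arctan(1/u)$ and $\Phi_1=-us^2/2$.

Split the integral at $q^2=Q$, where $\kappa^2\ll Q\ll1$, and put $\ell_Q=\ln(Q/\kappa^2)$. The part $q^2<Q$ equals
$$z_1\lambda+\frac{2\lambda^2}\pi\int_0^\infty du\left\{\Phi_0\,\partial_u\!\left[\frac RQ-\frac{s^2}{12}(1+\ln R-\ell_Q)\right]+\Phi_1\,\partial_u\big[R(\ln R-\ell_Q)\big]\right\}.\tag{A2}$$
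Its elementary integrals are
$$\int\Phi_0R'\,du=-\pi\ln2,\qquad -\frac1{12}\int\Phi_0\,(s^2)'\,du=\frac{5\pi}{96},\qquad \int\Phi_1R'\,du=\frac\pi{32}.$$

The part $q^2>Q$ is $(2\lambda^2/\pi)\int_Q^\infty I\,d(q^2)/q^4$, where
$$I=-\int_0^\infty\Phi\,\partial_uL\,du=\frac\pi{4q}\sum_\pm\mathrm P\!\!\int_{-1}^1\frac{(1-t^2)(1\pm a)\,dt}{(t+a)(|t+a|+|1\pm a|)}.$$
For $a<1$ and $a>1$, respectively,
$$I=\frac\pi4\left[\frac{1-a^2}a\ln\frac{1+a}{1-a}-2+4\ln2\right]=\pi\ln2-\pi\sum_{n\ge1}\frac{a^{2n}}{4n^2-1},$$
$$I=\frac\pi2\left[\sum_\pm(a\pm1)\ln\Big(1\pm\frac1a\Big)-\frac1a\right]=\frac\pi2\sum_{n\ge1}\frac{a^{-2n-1}}{(n+1)(2n+1)}.$$
Termwise integration gives
$$\int_Q^\infty\frac{I\,d(q^2)}{q^4}=\frac{\pi\ln2}Q+\frac\pi{12}\ln Q+\pi\left(\frac{\ln2}4-\frac{17}{36}\right)+O(Q).$$
The dependence on $Q$ cancels against Eq. (A2), leaving
$$X_R=z_1\lambda+\lambda^2\left\{\frac{\ln\lambda}6+\frac56\ln2-\frac{121}{144}+\frac1\pi\int_0^\infty s^2\Big[(4s-3)R-\frac s3\Big]\ln R\,du\right\}.\tag{A3}$$
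The last term in the braces is about $0.047$. As a check, $1/(1+X_R)=0.860$ at $r_s=1$, while the full numerical $G_0W_0$ value listed in Ref. [4] is $0.859$.

For the midpoint, write $v-W=\int d\Omega\,\mathcal B\,2\Omega/(\Omega^2+\nu^2)$. The one-line contributions to $n_+$ and $1-n_-$ are
$$\frac1{4\pi^2}\int q\,dq\int d\xi\int\frac{\mathcal B\,d\Omega}{(\Omega+|\xi|)^2},$$
taken over the negative and the positive part, respectively, of $|\xi-q^2/2|<q$. At small $q$ the two ranges differ in length by $q^2$, at $|\xi|\simeq q$. Therefore
$$1-2\bar n\simeq\frac1{4\pi^2}\int q^3dq\int\frac{\mathcal B\,d\Omega}{(\Omega+q)^2}=\frac1{4\pi^3}\int_0^\infty du\,\frac{1-u^2}{(1+u^2)^2}\int q^2(v-W)\,dq .$$
With $L\to R$, the $q$ integral is $2\pi^3\lambda\kappa\sqrt R$. This gives Eq. (6), since all other diagrams are $\tilde O(\lambda^2)$ by Appendix B.

## Appendix B: Diagrams beyond the RPA

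### 1. Power counting

Expand $\Sigma$ in $\mathcal G_0$ and $W$, with a counterterm that keeps the Fermi surface at $k=1$. Consider a diagram with $N$ closed fermion loops and $V$ vertices on the open line. Let $P$ be the number of independent momenta on its $W$ lines. Every loop has at least three vertices, so $V\le2P-N$. There are three momentum regions.

* **Hard**, $q\sim1$. Each line is $O(\lambda)$.
* **Soft**, $q\sim\nu\sim\kappa$. Here $W=O(1)$ and each integration gives $\kappa^4$. The open line and the frequency derivative give $\kappa^{-V}$. A closed loop with three or more density vertices, summed over their orderings, stays $O(1)$ when all its momenta and frequencies are scaled to zero together [12]. The contribution to $X$ is thus $O(\kappa^{4P-V})$, which is at most $O(\lambda^{P+N/2})$.
* **Tangential**, $q_\perp\sim\kappa$ and $q_\parallel\sim\nu\sim\kappa^2$ relative to $\mathbf k$. Each line brings one integration, $\kappa^6$, and two propagators, $\kappa^{-4}$. It therefore costs $\lambda$.

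Each independent momentum costs at least $\lambda$ in every region, and the ranges between regions add only logarithms. So $P\ge3$ contributes $\tilde O(\lambda^3)$.

For $P=2$ there are five classes: the crossed diagram, the rainbow diagram, the first-order polarization insertion, and two classes with triangular loops. The last three have $N\ge1$, and are $\tilde O(\lambda^{5/2})$ when no momentum is hard. In the triangle classes, a hard momentum passes through at least two lines, which gives $\tilde O(\lambda^3)$.

Three classes remain: crossed, rainbow, and the polarization insertion with soft outer momentum. Split
$$W=W_s+W_d,\qquad W_s=\frac{4\pi^2\lambda}{q^2+\kappa^2}.$$
The part $W_d$ is $O(\lambda^2)$ when hard and $O(\kappa)$ when tangential, so only its soft region counts. There $\int q\,dq\,W_d=-2\pi^2\lambda\ln R$. With $z=iu$ and $\mu=\hat{\mathbf k}\cdot\hat{\mathbf q}$, any function $Y(\mu,u)$ then obeys
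$$-\int_qW_d\,\mathcal G_0^2\,Y=\frac\lambda{4\pi}\int_{-\infty}^\infty du\,\ln R\int_{-1}^1\frac{Y\,d\mu}{(\mu-z)^2}.\tag{B1}$$
For $Y=1$ this equals $z_1\lambda$.

A rainbow with outer line $W_s$ does not depend on frequency and drops out of $X$. The crossed diagram with two lines $W_s$ is evaluated in Appendix C. The other terms follow.

### 2. One static and one dynamic line

The two crossed diagrams and the rainbow combine into $X_{sd}=-2\int_qW_d\,\mathcal G_0^2\,\Lambda$. With $\theta_p=\theta(1-p)$,
$$\Lambda=\int\frac{d^3p}{(2\pi)^3}W_s(\mathbf k-\mathbf p)\,(\theta_{p}-\theta_{|\mathbf p+\mathbf q|})\left[\frac1{\xi_{\mathbf p+\mathbf q}-\xi_{\mathbf p}-i\nu}-\frac1{\xi_{\mathbf k+\mathbf q}-i\nu}\right].$$
The bracket vanishes at $\mathbf p=\mathbf k$, so $\kappa$ may be dropped from $W_s$. For small $q$, $\mathbf p$ lies on the Fermi surface, and the azimuthal average of $|\mathbf k-\mathbf p|^{-2}$ is $1/(2|\mu-\mu'|)$. Hence
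$$\Lambda=\frac\lambda{2(\mu-z)}\int_{-1}^1\operatorname{sgn}(\mu-\mu')\frac{\mu'\,d\mu'}{\mu'-z}.\tag{B2}$$
Insert this into Eq. (B1) and use
$$\int\frac{\operatorname{sgn}(\mu-\mu')\,d\mu}{(\mu-z)^3}=\frac1{(\mu'-z)^2}-(1-u^2)s^2,\qquad\int\frac{\mu'd\mu'}{\mu'-z}=2R,\qquad\int\frac{\mu'd\mu'}{(\mu'-z)^3}=-2s^2 .$$
The result is
$$X_{sd}=-\frac{\lambda^2}\pi\int_0^\infty s\,[s+(2s-1)R]\ln R\,du\approx0.252\,\lambda^2.\tag{B3}$$

### 3. Polarization insertion

The same function $\Lambda$ gives the long-wavelength exchange correction to the polarization, familiar from the energy expansion [10]:
$$\delta R=\frac12\int_{-1}^1\frac{\mu\Lambda\,d\mu}{\mu-z}=\lambda\,[2R+(u^2R-1)s].$$
Its static value $\delta R(0)=\lambda$ is the known exchange correction to the compressibility. The static part of the change in $W$ does not contribute to $X$. So $\ln R$ in Eq. (B1) changes by $\delta R/R-\delta R(0)$, and
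$$X_\Pi=\lambda^2\left[-\frac34+\frac1\pi\int_0^\infty\frac{s^2}R\,du\right]\approx0.359\,\lambda^2.\tag{B4}$$

### 4. Two dynamic lines

Both lines are soft, so the dispersion may be linearized. Put $y=i\omega$ and $e_j=i\nu_j-\mathbf k\cdot\mathbf q_j$. The crossed and rainbow diagrams sum to
$$\int_{q_1}\!\int_{q_2}W_dW_d\left[\frac1{(y+e_1)^2(y+e_2)}+\frac y{(y+e_1)^2(y+e_2)(y+e_1+e_2)}\right].$$
We have $\int W_d/e=0$ and $\int W_d/e^2=-z_1\lambda$. At $y=0$, the first term has derivative $-(z_1\lambda)^2$. The second, after symmetrizing in $1\leftrightarrow2$, has derivative $\frac12(z_1\lambda)^2$. Thus
$$X_{dd}=\tfrac12z_1^2\lambda^2,\tag{B5}$$
in accord with the exponentiation known from bosonization [12]. This term cancels in $\ln z_F=-X+X^2/2-\dots$.

Adding Eqs. (A3), (B3), (B4) and (C6) gives Eqs. (4) and (5).

## Appendix C: Second-order exchange

### 1. Fermi gap

Let $\xi_j=\xi_{\mathbf k+\mathbf q_j}$ and $D=\mathbf q_1\cdot\mathbf q_2$. The frequency integrals in the static crossed diagram give
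$$X_{ss}=-\frac{\lambda^2}{4\pi^2}\int\frac{\Theta\,d^3q_1\,d^3q_2}{D^2(q_1^2+\kappa^2)(q_2^2+\kappa^2)} .$$
Here $\Theta=1$ when $\xi_1$ and $\xi_2$ both have the sign opposite to $\xi_1+\xi_2+D$, and $\Theta=0$ otherwise. Equivalently, $(\xi_1,\xi_2)=-D(\sigma_1,\sigma_2)$ with $\sigma_j>0$ and $\sigma_1+\sigma_2<1$.

Let $\chi$ be the angle between $\mathbf q_1$ and $\mathbf q_2$, and let $\rho$ be the length of the projection of $\mathbf k$ on their plane. Then
$$d^3q_1\,d^3q_2=4\pi\,q_1dq_1\,q_2dq_2\,d\chi\,d\xi_1d\xi_2\,(1-\rho^2)_+^{-1/2}.\tag{C1}$$
With $a_j=q_j/2$, we have $-\mathbf k\cdot\hat{\mathbf q}_1=a_1+2a_2\sigma_1\cos\chi$, and likewise for $1\leftrightarrow2$. It follows that
$$\rho=\frac{|a_1w_2-a_2e^{i\chi}\bar w_1|}{\sin\chi},\qquad w_j=1-\sigma_j-\sigma_je^{2i\chi}.$$
The Jacobian $D^2$ cancels the energy denominator, so
$$X_{ss}=-\frac{\lambda^2}2\int_0^\infty\!\!\int_0^\infty\frac{a_1da_1\,a_2da_2\,J}{(a_1^2+\lambda)(a_2^2+\lambda)},\qquad J=\left\langle(1-\rho^2)_+^{-1/2}\right\rangle.\tag{C2}$$
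The average is uniform over $\chi\in(0,\pi)$ and the triangle of $(\sigma_1,\sigma_2)$.

When one argument vanishes, the $\chi$ integral is elementary. One finds $J(a,0)=0$ for $a>1$, and for $a<1$
$$J(a,0)=\int_0^1\frac{d\sigma}{\sqrt{1-4a^2\sigma(1-\sigma)}}=\frac{\operatorname{artanh}a}a .$$
Consequently
$$\int_0^\infty a^{\beta-1}J(a,0)\,da=\frac1\beta+j_0+j_1\beta+\dots,\qquad j_0=1-\ln2,\qquad j_1=1-\ln2-\frac{\pi^2}{24}.$$
Subtract from $J$ its values on the two axes, and let $C_0$ be the resulting finite part of $\iint J\,da_1da_2/a_1a_2$. The integral in Eq. (C2) is then $\ell^2+2j_0\ell+C_0+o(1)$, with $\ell=-\frac12\ln\lambda$. The same subtraction gives
$$\mathcal M(\beta)=\iint(a_1a_2)^{\beta-1}J\,da_1da_2=\beta^{-2}+2j_0\beta^{-1}+C_0+2j_1+O(\beta).\tag{C3}$$

To compute $\mathcal M$, put $a_{1,2}=re^{\pm\tau}$. The $r$ integral gives Euler's function $\mathrm B(\beta,\frac12)=4^\beta\beta^{-1}(1-\pi^2\beta^2/6+\dots)$. After a shift of $\tau$,
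$$\mathcal M=\mathrm B(\beta,\tfrac12)\left\langle\left(\frac{\sin^2\chi}{|w_1w_2|}\right)^{\beta}\int_{-\infty}^\infty\frac{d\tau}{(2\cosh2\tau+2\cos\psi)^\beta}\right\rangle,$$
where $\psi=\pi-\chi+\arg w_1+\arg w_2$ lies between $\chi$ and $\pi-\chi$. The $\tau$ integral equals $\beta^{-1}-\beta(\pi^2/6-\psi^2/2)+O(\beta^2)$. With $M=\ln(4\sin^2\chi/|w_1w_2|)$, we obtain
$$\mathcal M=\beta^{-2}+\langle M\rangle\beta^{-1}+\tfrac12\langle M^2+\psi^2\rangle-\frac{\pi^2}3+O(\beta).\tag{C4}$$

Define $t_j=\min(\sigma_j,1-\sigma_j)/\max(\sigma_j,1-\sigma_j)$, $m_j=\ln(1+t_j)$, $d_{jn}=1-t_j^n$, and $\varsigma_j=\operatorname{sgn}(\sigma_j-\frac12)$. The Fourier series in $\chi$ are
$$M=m_1+m_2-\sum_{n\ge1}(d_{1n}+d_{2n})\frac{\cos2n\chi}n,\qquad\psi=\frac\pi2-\sum_{n\ge1}(1+\varsigma_1d_{1n}+\varsigma_2d_{2n})\frac{\sin2n\chi}n.$$

A function invariant under $(\sigma_1,\sigma_2)\to(1-\sigma_1,1-\sigma_2)$ has the same average on the triangle as on the unit square, where products factorize. The remaining terms involve one variable, with weight $2(1-\sigma)$. Put $b_n=\int_0^1t^n(1+t)^{-1}dt$ and $b_n'=\int_0^1t^n(1+t)^{-2}dt$. Then
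$$\langle m\rangle=1-\ln2,\qquad\langle m^2\rangle=2-2\ln2-\ln^22,$$
$$\langle d_n\rangle=2nb_n,\qquad\langle d_n^2\rangle=4n(b_n-b_{2n}),\qquad\langle\varsigma d_n\rangle=-2nb_n'.$$
In particular $\langle M\rangle=2j_0$, which independently confirms the pole in Eq. (C3). Parseval's identity gives
$$\langle M^2+\psi^2\rangle=6-8\ln2+\frac{\pi^2}4+\frac12\sum_{n\ge1}\left[\frac{16(b_n-b_{2n})}n+8b_n^2+\frac1{n^2}-\frac{8b_n'}n\right].$$
Summing under the integrals gives $\sum(b_n-b_{2n})/n=\frac12\ln^22$ and $\sum b_n'/n=\frac12\ln2$. Summation by parts with $b_n+b_{n+1}=1/(n+1)$ gives $\sum_{n\ge1}b_n^2=\ln2-\ln^22$. Therefore
$$\langle M^2+\psi^2\rangle=6-6\ln2+\frac{\pi^2}3,\qquad C_0=1-\ln2-\frac{\pi^2}{12},\tag{C5}$$
and finally
$$X_{ss}=-\lambda^2\left[\frac18\ln^2\lambda-\frac{1-\ln2}2\ln\lambda+\frac{1-\ln2}2-\frac{\pi^2}{24}\right].\tag{C6}$$

### 2. Damping

In the golden rule at small energy $\omega$, one has $|D|=|\omega|$, $\chi\to\pi/2$ and $\rho^2\to a_1^2+a_2^2$. The allowed region of $(\xi_1,\xi_2)$ has area $\omega^2/2$. Equation (C1) then gives
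$$\gamma\simeq\lambda^2\!\int\!\frac{dq_1dq_2}{\sqrt{1-(q_1^2+q_2^2)/4}}\left[\frac1{(q_1^2+\kappa^2)^2}-\frac{1/2}{(q_1^2+\kappa^2)(q_2^2+\kappa^2)}\right]\simeq\frac{\pi^2}{32}\left(\sqrt\lambda-\lambda\right).\tag{C7}$$
This is the Quinn–Ferrell rate with its exchange correction [13]. Corrections to the scattering amplitude, to $z_F$ and to $v^*$ are of relative order $\tilde O(\lambda)$, so Eq. (9) follows.

### 3. Centre

At $k=0$ both momentum transfers exceed 1, and ordinary second-order theory [2,8] applies. Integrating over the angle between them gives
$$\frac{1-n_0}{\lambda^2}=\iint_{q_j>1,\ |q_1-q_2|<1}\left[\frac4{q_1^4}-\frac2{q_1^2q_2^2}\right]\left[\frac{2q_1q_2}{q_1^2+q_2^2-1}-1\right]dq_1dq_2 .$$
The direct term is the RPA value $5/12$. For the exchange term, integrate over $q_2>q_1$ and put $t=1/q_1$. It becomes $-2$ times
$$\int_0^1\frac{2t}{1-t^2}\ln\frac{(1+t)(2-t^2)}2\,dt-(2\ln2-1)=\ln^22-2\ln2+1 .$$
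This is Eq. (7).

## Appendix D: The Fermi-edge coefficient

We use $n(k)=\frac12+\int\mathcal G(k,i\omega)\,d\omega/2\pi$ and the skeleton expansion of a normal Fermi liquid.

A term $\delta\ln|\delta|$ corresponds to an $x^{-3}$ tail of the 1-matrix. Such a tail requires a cut of the diagram in which every line is long-ranged. There are two kinds of long-ranged line: a quasiparticle, which gives $x^{-2}$, and a screened interaction at nonzero frequency, which gives $x^{-1}$. Each further interaction line or particle–hole pair in a cut costs at least one more factor $1/x$. Two contributions remain at this order.

**(i) The quasiparticle with its leading damping.** For $\omega$ and $\xi=v^*\delta$ both small,
$$\mathcal G\simeq\frac{z_F}{i\omega-\xi-i\gamma\omega|\omega|}.$$
In three dimensions $\gamma$ is a constant at this order [14]. The analytic quadratic terms of $\mathcal G^{-1}$ produce only one-sided terms $O(\delta)$ in $n$. With a fixed small cutoff $\omega_0$, the nonanalytic term gives
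$$\int_{-\omega_0}^{\omega_0}\frac{d\omega}{2\pi}\frac{iz_F\gamma\,\omega|\omega|}{(i\omega-\xi)^2}=-\frac2\pi z_F\gamma\,\xi\int_0^{\omega_0}\frac{\omega^3d\omega}{(\omega^2+\xi^2)^2}=\frac2\pi z_F\gamma v^*\,\delta\ln|\delta|+O(\delta).\tag{D1}$$

**(ii) One quasiparticle and one interaction line, at fixed $\omega\ne0$.** The sum of all diagrams with this cut has the singular part of
$$\delta\Sigma=-\int_qW\,\Gamma^2\,\mathcal G(\mathbf k+\mathbf q,i\omega+i\nu),$$
with the exact $W$ and the exact proper vertex $\Gamma$. The logarithm comes from $\nu\simeq-\omega$ and $|\delta|\ll q\ll|\omega|$. This range is disjoint from that in (i).

In this range the $f$-sum rule and the Ward identity [15] give, exactly,
$$W\to v(q)\frac{\omega^2}{\omega^2+\omega_p^2},\qquad \Gamma\to\frac{\mathcal G^{-1}(1,i\omega+i\nu)-\mathcal G^{-1}(1,i\omega)}{i\nu}\to\frac{\mathcal G^{-1}(1,i\omega)}{i\omega}.$$
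The last step uses $\mathcal G^{-1}(1,0)=0$. Corrections in $q$ add further powers of $\delta$.

The frequency integral of the internal pole gives the step $z_F\,\theta(1-|\mathbf k+\mathbf q|)$. In $\delta\mathcal G=\mathcal G^2\delta\Sigma$, the vertices cancel the two external propagators, and
$$\delta\mathcal G=\frac{z_F}{\omega^2+\omega_p^2}\int\frac{d^3q}{(2\pi)^3}\,v(q)\,\theta(1-|\mathbf k+\mathbf q|)=\frac{z_F\lambda}{\omega^2+\omega_p^2}\left[1+\frac{1-k^2}{2k}\ln\left|\frac{1+k}{1-k}\right|\right].$$
The singular part of the bracket is $\delta\ln|\delta|$. Integration over $\omega$ gives
$$\frac{z_F\lambda}{2\omega_p}\,\delta\ln|\delta|=\frac{z_F\sqrt{3\lambda}}4\,\delta\ln|\delta|.\tag{D2}$$

Both contributions have the same coefficient on the two sides of the edge. Their sum is Eq. (8).
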